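\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Edgeworth expansions for killed walks]{Fractional Edgeworth expansions for killed heavy-tailed random walks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
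We consider a symmetric random walk on $\Z^d$ whose characteristic function has an expansion in fractional powers, and kill it when it leaves a dilated domain $nD$. We expand its Green function and its exit distribution down to order $1/n$, for every dimension, stability index and non-degenerate spectral measure. The expansion consists of finitely many bulk terms and one explicit boundary term, which acquires a factor $\log n$ at certain exponents. We also prove a Berry--Esseen bound for the exit position with the optimal rate $n^{-(1-\alpha/2)}$. This answers, for symmetric walks, a question of Chiarini, Jara and Ruszel about the rate in Kesten's limit theorem. The proof applies to Toeplitz forms with a zero of any positive order, and gives the second term in the asymptotics of their smallest eigenvalues.
\end{abstract}

\maketitle

\section{Introduction and overview of the results}

An Edgeworth expansion describes how a random walk differs from its scaling limit. For heavy-tailed walks on $\Z$, Chiarini, Jara and Ruszel \cite{CJR} showed that an expansion of the characteristic function in fractional powers can take over the role of the moments. They deduced expansions of the transition probabilities and of the potential kernel, both of which are Fourier integrals. Growth models and boundary value problems require instead the walk killed on leaving a set, for which there is no such formula. The introduction of \cite{CJR} raises the problem of finding a rate in Kesten's theorem on the convergence of the hitting distribution, with long-range internal aggregation as motivation.

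The leading order is classical. Kesten \cite{K1,K2} treated intervals, and Widom \cite{W} the extreme eigenvalues of convolution operators in higher dimension. See \cite{DW} for half-spaces and \cite{RaS,Ws} for one-dimensional Toeplitz matrices with a fractional zero. For light tails, the first correction is a displacement of the boundary. Siegmund \cite{Si} computed it on the line, Jiang and Kennedy \cite{JK} obtained it for planar steps uniform in a disc, and Kennedy \cite{Ke} conjectured its form for planar lattice walks. The heavy-tailed question is also that of the true error of finite difference schemes for the fractional Laplacian \cite{HO,HS}. Rates for the related problem of periodic homogenisation are proved in \cite{CCKW,KNW}. We know of no earlier identification of the correction terms for a heavy-tailed walk in a bounded domain of dimension $d\ge2$.

There are two obstacles. Solutions of the limit problem behave like $\operatorname{dist}(x,\partial D)^{\alpha/2}$, so that each step of a perturbation series is more singular than the last, and after finitely many steps the coefficients diverge. Moreover, the boundary layer depends discontinuously on the direction of the normal relative to the lattice.

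\subsection*{Overview of the results}
Let $\phi_X$ be the characteristic function of a symmetric irreducible walk on $\Z^d$, and suppose that
\[
1-\phi_X(\theta)=\psi(\theta)+\sum_{\eta\in\cR}\psi_\eta(\theta)+O(|\theta|^{\alpha+1+\eps_0}).
\]
Here $\psi$ is the exponent of a non-degenerate $\alpha$-stable process, $\cR\subset(0,1]$ is finite, and $\psi_\eta$ is homogeneous of degree $\alpha+\eta$. No pointwise information on the jump probabilities is needed. Let $\Lambda$ be the set of sums of elements of $\cR$.

\subsubsection*{1. The Green function}
Let $g_{nD}(x,x')$ be the expected number of visits to $x'$ before leaving $nD$, starting from $x$, and let $G$ be the Green operator of the stable process in $D$. Suppose, for instance, that $d\ge2$, that $D$ is strictly convex and $C^{1,1}$, and that $1\notin\Lambda$. Theorem~\ref{thm:main} states that, for $f,g\in C_c^\infty(\R^d)$,
\begin{multline}\label{eq:intro}
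n^{-d-\alpha}\sum_{x,x'}f\Big(\frac xn\Big)g_{nD}(x,x')g\Big(\frac{x'}n\Big)
=\la f,Gg\ra+\sum_{\lambda\in\Lambda,\ \lambda<1}\frac{Q_\lambda(f,g)}{n^\lambda}\\
+\frac{\Gamma(1+s)^2}{n}\int_{\partial D}\ell(\nu)\psi(\nu)\,\frac{Gf}{d_D^s}\,\frac{Gg}{d_D^s}\,d\sigma+o\Big(\frac1n\Big).
\end{multline}
Here $s=\alpha/2$, $d_D$ is the distance to $\partial D$, $\nu$ is the normal, the $Q_\lambda$ are explicit, and $\ell$ is the finite part integral
\[
\ell(\nu)=-\frac1\pi\ \mathrm{f.p.}\!\int_0^\infty\log\frac{1-\phi_X(t\nu)}{\psi(t\nu)}\,\frac{dt}{t^2}.
\]
If $1\in\Lambda$, the boundary term has order $n^{-1}\log n$ and is again explicit. For the power law $p(x)=c|x|^{-d-\alpha}$ the first correction therefore appears at order
\[
n^{-1}\quad(0<\alpha<1),\qquad n^{-1}\log n\quad(\alpha=1),\qquad n^{-(2-\alpha)}\quad(1<\alpha<2).
\]
For such walks the expansion also holds pointwise (Theorem~\ref{thm:point}).

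\subsubsection*{2. The exit distribution}
Theorem~\ref{thm:exit} gives the corresponding expansion for the exit position. It also shows that on bounded convex sets the error is $O(n^{-(1-\alpha/2)})$ in every Lipschitz domain, provided that all $\eta\in\cR$ exceed $1-\alpha/2$, as they do for power laws. This rate is optimal already for an interval.

\subsubsection*{3. Toeplitz forms and their eigenvalues}
The expansion of the Green function does not use the maximum principle. It holds for symbols with a zero of any order $\alpha>0$, and so for the covariances of discrete fractional Gaussian fields of any positive order with zero exterior condition. Theorem~\ref{thm:eig} deduces the first correction to the eigenvalues.

\subsubsection*{4. The method}
We never construct a boundary layer. We interpolate between two symbols and differentiate, which reduces the problem to finding the distribution of the energy of the solution at frequencies of order $n$. This distribution turns out to be universal: it is a superposition of the measures $t^{-2}dt$ on the normal lines, and depends on the symbol only through $\psi$. The proof uses localised inward translations. These were used for regularity estimates by Savar\'e \cite{Sa} and, for the fractional Laplacian, by Borthagaray and Nochetto \cite{BN}. Here we extract an exact limit from them.

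\subsection*{Structure of the article}
Sections~\ref{sec:def} and \ref{sec:res} contain the definitions and the statements, Section~\ref{sec:disc} discusses their scope, and Section~\ref{sec:ex} gives examples. The energy distribution is found in Section~\ref{sec:energy}. The main theorem is proved in Section~\ref{sec:main} and its consequences in Section~\ref{sec:cons}. The appendices contain two computations and a commutator estimate.

\section{Definitions}\label{sec:def}

Throughout, $d\ge1$, $\alpha>0$, $s=\alpha/2$, and $h=1/n$ is small. The set $D\subset\R^d$ is a bounded Lipschitz domain with inner unit normal $\nu$ and surface measure $\sigma$, and $d_D(x)=\operatorname{dist}(x,\partial D)$. The constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ never depend on $h$.

Functions of $x$ are real and the Fourier transform is unitary. We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the pairing and norm of $L^2(\R^d)$, $\|\cdot\|_r$ for the norm of $H^r(\R^d)$, and $H^\infty=\bigcap_rH^r$. Put $\tau_zu=u(\cdot-z)$ and $\Delta_z=\tau_z-1$. Let $P_0$ and $P_j$, $j\ge1$, be the Fourier projections on $\{|\xi|<1\}$ and $\{2^{j-1}\le|\xi|<2^j\}$. We use the Besov norms
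\[
\|f\|_{\cB}=\sum_j2^{j(1/2-s)}\|P_jf\|,\qquad |u|_\beta=\sup_j2^{j(s+1/2-\beta)}\|P_ju\|.
\]
The space $\cB$ contains $H^r$ for $r>1/2-s$, and $H^\infty$ is dense in it. Its dual norm is $|\cdot|_1$.

\begin{definition}\label{def:adm}
Let $a:\R^d\to[0,\infty)$ be continuous, even, $2\pi\Z^d$-periodic, and positive off $2\pi\Z^d$. It is an \emph{admissible symbol} of index $\alpha$ if the following hold.
\begin{itemize}
\item[(A1)] For a finite set $\cR\subset(0,1]$ and some $\eps_0\in(0,1]$,
\[
a(\theta)=\psi(\theta)+\sum_{\eta\in\cR}\psi_\eta(\theta)+O(|\theta|^{\alpha+1+\eps_0})\qquad(\theta\to0),
\]
where $\psi$ and $\psi_\eta\not\equiv0$ are continuous, even, and homogeneous of degrees $\alpha$ and $\alpha+\eta$, and $\psi>0$ off the origin.
\item[(A2)] For some $\rho>0$ we have $|a(\theta)^\rho-a(\theta')^\rho|\lesssim|\theta-\theta'|^{\alpha\rho}$.
\end{itemize}
It is \emph{differentiable} if, moreover, $a$ is smooth off $2\pi\Z^d$, the functions $\psi,\psi_\eta$ are smooth off $0$, and for each $k$ the derivatives of order $k$ of the remainder in \textup{(A1)} are $O(|\theta|^{\alpha+1+\eps_0-k})$.
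\end{definition}

An \emph{admissible walk} is a symmetric walk on $\Z^d$ for which $a=1-\phi_X$ is admissible with $\alpha<2$. For walks (A2) is automatic, see Lemma~\ref{lem:ex}. Decreasing $\rho$, we always assume that $\rho\le1/2$ and $\kappa:=\alpha\rho\le1/4$.

Let $\Lambda$ be the set of non-empty finite sums of elements of $\cR$, repetitions allowed. Put $\Lambda_<=\Lambda\cap(0,1)$, $\Lambda_\le=\Lambda\cap(0,1]$ and $\eta_*=\min(\cR\cup\{1\})$. We call $a$ \emph{resonant} if $1\in\Lambda$. Fix $\gamma$ with $1<\gamma<1+\min(\eps_0,\eta_*)$ and $\Lambda\cap(1,\gamma]=\varnothing$. Then
\[
\log\frac{a(\theta)}{\psi(\theta)}=\sum_{\lambda\in\Lambda_\le}L_\lambda(\theta)+O(|\theta|^\gamma)\qquad(\theta\to0),
\]
with $L_\lambda$ homogeneous of degree $\lambda$.

\begin{definition}\label{def:ell}
If $a$ is not resonant, put $h_*=h$ and, for a unit vector $\nu$,
\begin{equation}\label{eq:ell}
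\ell(\nu)=\ell_a(\nu)=-\frac1\pi\int_0^\infty\Big(\log\frac{a(t\nu)}{\psi(t\nu)}-\sum_{\lambda\in\Lambda_<}L_\lambda(t\nu)\Big)\frac{dt}{t^2}.
\end{equation}
If $a$ is resonant, put $h_*=h\log(1/h)$ and $\ell(\nu)=-L_1(\nu)/\pi$.
\end{definition}

The function $\ell$ is bounded. Indeed, $a(\theta)\asymp\operatorname{dist}(\theta,2\pi\Z^d)^\alpha$, so that $1\gtrsim a(t\nu)\gtrsim|\sin(t\nu_i/2)|^\alpha$, and we may choose $i$ with $|\nu_i|\ge d^{-1/2}$.

For any symbol $b$ write $b_h(\xi)=h^{-\alpha}b(h\xi)$. Let $A_h$, $\Psi$, $\Psi_\eta$ be the Fourier multipliers $a_h$, $\psi$, $\psi_\eta$, and let $\Pi_h$ be the Fourier projection on $[-\pi/h,\pi/h]^d$. We work on a lattice $h(y+\Z^d)$, where the shift $y\in[0,1]^d$ may depend on $h$ and each site has weight $h^d$. Sampling is an isometry from $\Pi_hL^2$ onto the $\ell^2$ space of the lattice, and we identify the two spaces. On lattice functions, $A_h$ is $h^{-\alpha}$ times convolution with the Fourier coefficients of $a$.

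\begin{definition}
For $f\in H^{-s}$, let $Gf$ be the unique $u\in H^s$ supported in $\overline D$ with $\Psi u=f$ in $D$. Let $G_hf$ be the unique lattice function $u$ that vanishes at the sites outside $D$ and satisfies $A_hu=\Pi_hf$ at the sites in $D$.
\end{definition}

Recall that $C_c^\infty(D)$ is dense among the $H^s$ functions supported in $\overline D$ \cite[Chapter~3]{McL}. For an admissible walk, $G$ is the Green operator of the killed stable process. Also, if $y=0$, then $\la f,G_hg\ra$ is the left side of \eqref{eq:intro} up to an error smaller than every power of $h$.

Finally, put $Q_0(f,g)=\la f,Gg\ra$ and, for $\lambda\in\Lambda_<$,
\begin{equation}\label{eq:Q}
Q_\lambda(f,g)=\sum_{k\ge1}(-1)^k\sum_{\substack{\eta_1,\dots,\eta_k\in\cR\\ \eta_1+\dots+\eta_k=\lambda}}\la Gf,\Psi_{\eta_1}G\Psi_{\eta_2}\cdots G\Psi_{\eta_k}Gg\ra .
\end{equation}
We shall see after Proposition~\ref{prop:reg} that these are bounded symmetric forms on $\cB$.

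\section{Results}\label{sec:res}

\subsection{Expansion of the Green function}
The boundary term is an integral against a measure that depends only on the limit problem.

\begin{proposition}\label{prop:m}
Let $D$ be $C^1$.
\begin{itemize}
\item[(i)] There is a unique bounded symmetric bilinear map $(f,g)\mapsto m_{f,g}$ from $\cB\times\cB$ to the finite signed measures on $\partial D$ such that, for $f\in H^\infty$, $u=Gf$ and $\chi\in C_c^\infty(\R^d)$ of sufficiently small support,
\begin{equation}\label{eq:M}
\int\chi^2\,\nu\,dm_{f,f}=M[\chi]:=2\la\chi f+[\Psi,\chi]u,\nabla(\chi u)\ra .
\end{equation}
Moreover $m_{f,f}\ge0$.
\item[(ii)] For an admissible walk and a $C^{1,1}$ domain, all $m_{f,g}$ are absolutely continuous with respect to $\sigma$. For bounded $f,g\in\cB$,
\begin{equation}\label{eq:mexp}
dm_{f,g}=\Gamma(1+s)^2\,\psi(\nu)\,\frac{Gf}{d_D^s}\,\frac{Gg}{d_D^s}\,d\sigma .
\end{equation}
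\end{itemize}
\end{proposition}

The density in \eqref{eq:mexp} is the one familiar from the fractional Pohozaev identity \cite{RS1} and Hadamard formula \cite{DFW}.

Call a normal \emph{rational} if it is a multiple of a vector of $\Z^d$. We say that \emph{condition \textup{(H)}} holds if $D$ is $C^1$ and one of the following is true:
\begin{itemize}
\item[(H1)] the points with rational normal form an $m_{f,f}$-null set for every $f$;
\item[(H2)] $a$ is resonant;
\item[(H3)] $d=1$, $D=(0,1)$, $n$ is an integer and $y=1/2$.
\end{itemize}
For admissible walks, (H1) holds in every $C^{1,1}$ domain whose rational normals have zero surface measure. This includes all strictly convex $C^{1,1}$ domains in dimension $d\ge2$.

\begin{theorem}\label{thm:main}
Let $a$ be admissible with index $\alpha>0$. For $f,g\in\cB$ write
\[
\la f,G_hg\ra=\la f,Gg\ra+\sum_{\lambda\in\Lambda_<}h^\lambda Q_\lambda(f,g)+h_*W_h(f,g).
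\]
\begin{itemize}
\item[(i)] In every bounded Lipschitz domain, $|W_h(f,g)|\lesssim\|f\|_\cB\|g\|_\cB$, uniformly in $y$.
\item[(ii)] Under \textup{(H)},
\begin{equation}\label{eq:limit}
\lim_{h\to0}W_h(f,g)=\int_{\partial D}\ell(\nu)\,dm_{f,g},
\end{equation}
uniformly for $f,g$ in compact subsets of $\cB$.
\item[(iii)] In every $C^1$ domain, \eqref{eq:limit} holds for the average of $W_h$ over $y\in[0,1]^d$.
\end{itemize}
\end{theorem}

If $\eta_*<1$, the rate $h^{\eta_*}$ is attained in every domain. Indeed, $Q_{\eta_*}(\Psi u,\Psi u)=-\la\Psi_{\eta_*}u,u\ra$ for $u\in C_c^\infty(D)$, and this is non-zero for a bump that oscillates rapidly in a direction where $\psi_{\eta_*}\neq0$.

\subsection{The exit distribution}
Consider an admissible walk, rescaled to live on $h(y+\Z^d)$, and a probability density $g\in C_c^\infty(D)$. Start the stable process from $g$, and the walk from the normalised restriction of $g$ to the lattice. Let $Z$ and $Z_h$ be their first positions outside $D$.

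\begin{theorem}\label{thm:exit}
\begin{itemize}
\item[(i)] Under \textup{(H)}, for $F\in C_c^\infty(\R^d)$ there are constants $c_\lambda$ such that
\[
\mathbb EF(Z_h)=\mathbb EF(Z)+\sum_{\lambda\in\Lambda_<}c_\lambda h^\lambda-h_*\int_{\partial D}\ell(\nu)\,dm_{g,\Psi F}+o(h_*).
\]
In a Lipschitz domain this holds with $O(h_*)$ in place of the last two terms.
\item[(ii)] Let $D$ be Lipschitz, $\eta_*>1-\alpha/2$ and $R_0>0$. Then
\[
\sup\big\{|\mathbb P(Z_h\in U)-\mathbb P(Z\in U)|:\ U\text{ convex and Borel},\ \operatorname{diam}U\le R_0\big\}\lesssim h^{1-\alpha/2}.
\]
When $d=1$ and $D$ is an interval, the reverse inequality holds as well.
\end{itemize}
\end{theorem}

\subsection{Pointwise expansions and eigenvalues}
Let $\delta_x$ be $h^{-d}$ times the indicator of the site $x$, and put $G_h(x,x')=(G_h\delta_x)(x')$. For a walk this is $h^{\alpha-d}$ times the expected number of visits to $x'$. Let $G(x,x')$ be the kernel of $G$.

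\begin{theorem}\label{thm:point}
Let $a$ be admissible and differentiable, and assume \textup{(H)}. There are continuous functions $G_\lambda$ and measures $m_{x,x'}$ such that
\[
G_h(x,x')=G(x,x')+\sum_{\lambda\in\Lambda_<}h^\lambda G_\lambda(x,x')+h_*\int_{\partial D}\ell(\nu)\,dm_{x,x'}+o(h_*),
\]
uniformly for pairs of sites in a compact subset of $\{(x,x')\in D^2:x\ne x'\}$. For walks in $C^{1,1}$ domains, $m_{x,x'}$ is given by \eqref{eq:mexp} with $G(x,\cdot)$, $G(x',\cdot)$ in place of $Gf$, $Gg$.

For differentiable admissible walks, Theorem~\ref{thm:exit} also holds when both processes start from a site $x$, locally uniformly in $x\in D$, with $G(x,\cdot)$ in the role of $Gg$.
\end{theorem}

\begin{theorem}\label{thm:eig}
Let $a$ be admissible. Suppose that the $k$-th Dirichlet eigenvalue $\mu$ of $\Psi$ in $D$ is simple, with normalised eigenfunction $w$. Let $\mu_h$ be the $k$-th smallest eigenvalue of the matrix $A_h$ restricted to the sites in $D$. If $\eta_*<1$, then
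\[
\mu_h=\mu+h^{\eta_*}\la\Psi_{\eta_*}w,w\ra+o(h^{\eta_*}).
\]
If $\eta_*=1$ and \textup{(H)} holds, then $\mu_h=\mu-h_*\int_{\partial D}\ell(\nu)\,dm_{\mu w,\mu w}+o(h_*)$.
\end{theorem}

\section{Discussion and generalisations}\label{sec:disc}

\subsection*{The meaning of $\ell$}
In view of Hadamard's formula, the boundary term is the first variation of $\la f,Gg\ra$ when $\partial D$ is moved outwards by $h_*\ell(\nu)$. For $d=1$ and $\alpha=2$, the integral \eqref{eq:ell} has the form found by Siegmund \cite{Si}. In the resonant case the displacement, measured in lattice units, grows like $\log n$.

\subsection*{Repairing}
The repairing procedure of \cite{CJR} removes a quadratic term from $\phi_X$ by convolution with a finitely supported law. For the power law on $\Z$ it leads to $\cR=\varnothing$. By Theorem~\ref{thm:main} it therefore improves the rate for the killed Green function to $O(1/n)$ for every $\alpha$. By Theorem~\ref{thm:exit}(ii), it cannot improve the rate for the distribution function of the exit position.

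\subsection*{What is not covered}
We use the symmetry of the walk throughout; for skewed walks the boundary exponent depends on the normal. Some arithmetic condition is needed in Theorem~\ref{thm:main}(ii): in $d=1$, if $n$ runs through the reals, rounding the number of sites produces an oscillating term of order $1/n$. In Lipschitz domains we bound the boundary term but do not identify it. The Dahlberg theory of \cite{CFR} may help there. In the resonant case we do not identify the term that follows $n^{-1}\log n$.

\section{The class of admissible symbols}\label{sec:ex}

\begin{lemma}\label{lem:ex}
If a symmetric irreducible walk on $\Z^d$ satisfies \textup{(A1)}, then $a=1-\phi_X$ is admissible. Positive powers of admissible symbols are admissible.
\end{lemma}

\begin{proof}
Irreducibility gives $a>0$ off $2\pi\Z^d$. Since $2a(\theta)=\mathbb E|1-e^{i\theta\cdot X}|^2$, the triangle inequality gives $|a(\theta)^{1/2}-a(\theta')^{1/2}|\le a(\theta-\theta')^{1/2}\lesssim|\theta-\theta'|^{\alpha/2}$. For $a^p$, use the binomial series in (A1) and the exponent $\rho/p$ in (A2).
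\end{proof}

In particular, all symmetric irreducible laws that are admissible in the sense of \cite{CJR} are covered.

\begin{proposition}
Let $0<\alpha<2$, and let $p$ be a symmetric law on $\Z^d$ with $p(x)=\Theta(x/|x|)|x|^{-d-\alpha}$ for large $|x|$, where $\Theta>0$ is smooth and even. Then $a$ is admissible and differentiable, and $a=\psi+q+O(|\theta|^4)$ for a quadratic form $q$. If $\alpha<1$ or $q=0$, then $\cR=\varnothing$. Otherwise $\cR=\{2-\alpha\}$, and resonance occurs exactly for $\alpha=2-1/k$, $k=1,2,\dots$
\end{proposition}

\begin{proof}
Extend $p$ to a smooth even function on $\R^d$, given by the same formula outside a ball. Its Fourier transform is smooth off $0$ and decays rapidly with all its derivatives. By Poisson summation, $a$ is smooth off $2\pi\Z^d$, and near $0$ it differs from $\int(1-\cos\theta\cdot x)p(x)\,dx$ by a smooth function. This integral differs from $\psi(\theta)=\int(1-\cos\theta\cdot x)\Theta(x/|x|)|x|^{-d-\alpha}dx$ by an entire function. Thus $a-\psi$ is smooth near $0$, even, and zero at $0$.
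\end{proof}

For $p(x)=c|x|^{-1-\alpha}$ on $\Z$ the form $q$ is negative definite \cite[Proposition~5.4]{CJR}. When $\alpha=1$ one has $a(\theta)=\frac3\pi|\theta|\big(1-\frac{|\theta|}{2\pi}\big)$ near $0$, so that $\ell=1/(2\pi^2)$.

For $a(\theta)=|2\sin(\theta/2)|^\alpha$ in $d=1$, Lemma~\ref{lem:sinc} gives $\ell=\alpha/4$ for all $\alpha>0$. As a check, take $\alpha=2$ and the first eigenvalue under (H3). Then $m_{\mu w,\mu w}$ has mass $(w')^2=2\pi^2$ at each endpoint, and Theorem~\ref{thm:eig} gives $\mu_h=\pi^2-2\pi^2/n+o(1/n)$. This agrees with the exact value $4n^2\sin^2\frac{\pi}{2(n+1)}$.

\section{The energy near the boundary}\label{sec:energy}

\subsection{Inward translations}
Call a continuous even function $b$ \emph{elliptic} if $b(\theta)\asymp|\theta|^\alpha$ on all of $\R^d$ and $b$ satisfies (A1) and (A2) with the given $\psi$, $\cR$, $\eps_0$, $\rho$. Its terms $\psi_\eta$ may differ from those of $a$, and may vanish. The function $\psi$ is elliptic, because $a_h$ satisfies (A2) uniformly and $a_h\to\psi$. We treat two models at once.
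\begin{itemize}
\item In the \emph{lattice model}, $B=A_h$ and $V$ consists of the lattice functions that vanish at the sites outside $D$. Products are taken on the lattice, the datum $f$ is replaced by $\Pi_hf$, and the allowed translations are those in $h\Z^d$.
\item In the \emph{continuum model}, $B$ is the multiplier $b_h$ for an elliptic $b$, and $V$ consists of the $H^s$ functions supported in $\overline D+h\cC$. Here $\cC$ is $\{0\}$ or a fixed closed cube centred at $0$. All translations are allowed.
\end{itemize}
The constants below are uniform in $y$, and depend on $b$ only through the constants in the definition of ellipticity. Put
\[
E(u)=\la Bu,u\ra,\qquad \cJ(u)=2\la f,u\ra-E(u).
\]
The elements of $V$ live on a fixed ball, so $\sup|\hat u|\lesssim\|u\|$, and a small fixed ball of frequencies carries at most half of $\|u\|^2$. Hence $E\asymp\|\cdot\|_s^2$ on $V$. The maximiser $u_h=G_Bf$ of $\cJ$ on $V$ is characterised by $\la f-Bu_h,w\ra=0$ for all $w\in V$. It satisfies $\cJ(u_h)=\la f,u_h\ra$ and $\|u_h\|_s\lesssim\|f\|_{-s}$.

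A vector $e$ is \emph{inward} for $\chi\in C_c^\infty(\R^d)$ if $x+te'\in D$ whenever $x\in\overline D$ is close enough to $\supp\chi$, $e'$ is close enough to $e$, and $t>0$ is small enough. The inward vectors form an open cone, and the thresholds are uniform on its compact subsets. If $D$ is $C^1$, then $e$ is inward as soon as $e\cdot\nu>0$ on $\partial D\cap\supp\chi$. A \emph{partition} is a finite family $\chi_i\in C_c^\infty(\R^d)$, each having an inward vector, such that $\sum\chi_i^2\le1$ with equality near $\overline D$. Since $D$ is Lipschitz, there are partitions with arbitrarily small supports.

Given $\chi$, write
\[
v=\chi u_h,\qquad F=\chi f+[B,\chi]u_h .
\]
Then $F-Bv=\chi(f-Bu_h)$. Translation invariance gives $E(\Delta_zv)=-2\la Bv,\Delta_zv\ra$, so that, for every allowed $z$,
\begin{equation}\label{eq:basic}
2\la f-Bu_h,\chi\Delta_zv\ra=2\la F,\Delta_zv\ra+E(\Delta_zv).
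\end{equation}
If $z$ is a small positive multiple of an inward vector, then $\chi\Delta_zv\in V$, and therefore
\begin{equation}\label{eq:inward}
E(\Delta_zv)=-2\la F,\Delta_zv\ra .
\end{equation}

For the fractional Laplacian, the first bound of the next proposition is known; see \cite{BN} and the references there.

\begin{proposition}\label{prop:reg}
In both models, $|u_h|_0\lesssim\|f\|_\cB$, and $\|F\|_\cB\lesssim\|f\|_\cB$ for each $\chi$. Moreover, as operators on $L^2$,
\begin{equation}\label{eq:dyadic}
\|P_jG_BP_k\|\lesssim2^{-s(j+k)}2^{-|j-k|/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\|f\|_\cB=1$ and let $\chi$ belong to a fixed partition. Its inward cone contains integer vectors $e_0,e_0+e_1,\dots,e_0+e_d$, where $e_1,\dots,e_d$ is the standard basis. For $j\ge j_0$ put $t=2^{-j}$ in the continuum and $t=h\max(1,\lfloor2^{-j}/h\rfloor)$ on the lattice, where only shells with $2^j\lesssim1/h$ occur. On the $j$-th shell $t|\xi|\asymp1$ and $t|\xi_l|\le\pi$, so $\sum_l|e^{-it\xi_l}-1|^2\gtrsim1$. Applying \eqref{eq:inward} to $t$ times the $d+1$ vectors above, we get
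\begin{equation}\label{eq:shell}
2^{2sj}\|P_jv\|^2\lesssim\sum_k\min(1,2^{k-j})\|P_kF\|\,\|P_kv\|\qquad(j\ge j_0).
\end{equation}

Suppose that $\|u_h\|_{s+r}\lesssim1$ for some $r\in[0,1/2-\kappa]$, which is true for $r=0$. By Lemma~\ref{lem:comm}, $\|F\|_{-s+r+\kappa}\lesssim1$, so the right side of \eqref{eq:shell} is $O(2^{-j(2r+\kappa)})$. Since $u_h=\sum\chi_i(\chi_iu_h)$, we may replace $r$ by $r+\kappa/4$. After finitely many steps $r>1/2-\kappa$, and then Lemma~\ref{lem:comm} gives $\|F\|_\cB\lesssim1$ for every $\chi$.

Let $N_J=\sup_j2^{sj+\min(j,J)/2}\|P_jv\|$, which is finite. Since
\[
\min(1,2^{k-j})\,2^{-k/2}\,2^{-\min(k,J)/2}\le2^{-\min(j,J)},
\]
\eqref{eq:shell} yields $N_J^2\lesssim N_J\|F\|_\cB+1$. Letting $J\to\infty$ gives $|v|_0\lesssim1$, and hence $|u_h|_0\lesssim1$. This is \eqref{eq:dyadic} for $j\ge k$, and the case $j<k$ follows because $G_B$ is symmetric.
\end{proof}

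Taking $b=\psi$ and $\cC=\{0\}$, we can extend $G$ as $\sum_kGP_k$. Summing a geometric series in \eqref{eq:dyadic} shows that, if $Y$ is a multiplier bounded by $|\xi|^{\alpha+\eta}$, then
\begin{equation}\label{eq:shift}
|GYu|_{\lambda+\eta}\lesssim|u|_\lambda\qquad(\lambda,\eta\ge0,\quad0<\lambda+\eta<1).
\end{equation}
Also $|\la u',Yu\ra|\lesssim|u'|_{\lambda'}|u|_\lambda$ if $\lambda'+\lambda+\eta<1$. Thus the dyadic expansion of each term of \eqref{eq:Q} converges absolutely, its factors may be moved across the pairing, and $Q_\lambda$ is bounded and symmetric on $\cB$. We also note that, for fixed $e$,
\begin{equation}\label{eq:incr}
\|\Delta_{he}u\|_s\lesssim h^{1/2}|u|_0,\qquad\|\Delta_{he}u\|_{s-\kappa}\lesssim h^{1/2+\kappa}|u|_0 .
\end{equation}

\begin{lemma}\label{lem:conv}
Fix $\chi$ and $e$, with $e\in\Z^d$ in the lattice model. Then $|\la F,\Delta_{he}v\ra|\lesssim h\|f\|_\cB^2$. If $f\in H^\infty$, then $u_h\to u=Gf$ in $H^r$ for all $r<s+1/2$, and, with $M[\chi]$ defined by the right side of \eqref{eq:M},
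\[
-2h^{-1}\la F,\Delta_{he}v\ra\longrightarrow e\cdot M[\chi].
\]
\end{lemma}

\begin{proof}
The bound follows from $|\Delta_{he}v|_1\lesssim h|v|_0$. The functions $\hat u_h$ are uniformly bounded and uniformly Lipschitz on compact sets, because the $u_h$ live on a fixed ball. Together with Proposition~\ref{prop:reg}, this shows that every sequence $h\to0$ has a subsequence along which $u_h$ converges in $H^r$ for all $r<s+1/2$. The limit is supported in $\overline D$. Testing the equation against $C_c^\infty(D)$ shows that it is $Gf$. On the lattice we use here that the samples of a test function converge to it in every $H^r$.

By Lemma~\ref{lem:comm}, $F\to\chi f+[\Psi,\chi]u$ in $H^{1/2-s+\kappa/2}$, while $-h^{-1}\Delta_{he}v\to e\cdot\nabla(\chi u)$ in the dual space $H^{s-1/2-\kappa/2}$.
\end{proof}

The limit in Lemma~\ref{lem:conv} does not depend on the model. The next lemma uses this to bound the cost of moving different parts of the solution by different amounts.

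\begin{lemma}\label{lem:move}
Let $(\chi_i)$ be a partition and let $z_i$ be fixed vectors, in $\Z^d$ in the lattice model. Put $Tu_h=\sum_i\chi_i\tau_{hz_i}(\chi_iu_h)$. Then $\cJ(Tu_h)\ge\cJ(u_h)-Ch\|f\|_\cB^2$. If $f\in H^\infty$, then
\begin{equation}\label{eq:move}
\cJ(Tu_h)\ge\cJ(u_h)-h\sum_iz_i\cdot M[\chi_i]-o(h),\qquad\text{and}\qquad\sum_iM[\chi_i]=2\la f,\nabla Gf\ra .
\end{equation}
\end{lemma}

\begin{proof}
Let $v_i,F_i$ correspond to $\chi_i$, and let $w_i=\Delta_{hz_i}v_i$. Then $Tu_h=u_h+\sum\chi_iw_i$, and \eqref{eq:basic} gives
\[
\cJ(Tu_h)-\cJ(u_h)=2\sum\la F_i,w_i\ra+\sum E(w_i)-E\Big(\sum\chi_iw_i\Big).
\]
By Lemma~\ref{lem:comm}, \eqref{eq:incr} and the Cauchy--Schwarz inequality at each point,
\[
E\Big(\sum\chi_iw_i\Big)=\Big\|\sum\chi_iB^{1/2}w_i\Big\|^2+O(h^{1+\kappa}\|f\|_\cB^2)\le\sum E(w_i)+O(h^{1+\kappa}\|f\|_\cB^2).
\]
Both inequalities now follow from Lemma~\ref{lem:conv}.

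For the identity, take $b=\psi$, $\cC=\{0\}$, $u=Gf$ and all $z_i=e$. Near $\overline D$ we have $\sum\chi_i\tau_{he}\chi_i=1-\frac12\sum(\Delta_{he}\chi_i)^2$. Hence $Tu=\tau_{he}u+O(h^2)$ in $H^s$, and $\cJ(Tu)=\cJ(u)-2h\la f,e\cdot\nabla u\ra+o(h)$. Apply the inequality with $e$ and with $-e$.
\end{proof}

\subsection{The distribution of the energy}
In this subsection we use the continuum model with $\cC=\{0\}$, $D$ is $C^1$, and $f\in H^\infty$. By Lemma~\ref{lem:comm} and \eqref{eq:incr}, commuting a cutoff past $B^{1/2}\Delta_{he}$ changes the result by $o(h^{1/2})$ in $L^2$. Hence, for every $\chi$ and every partition,
\begin{equation}\label{eq:local}
E(\Delta_{he}(\chi u_h))=\|\chi B^{1/2}\Delta_{he}u_h\|^2+o(h),\qquad
E(\Delta_{he}u_h)=\sum_iE(\Delta_{he}(\chi_iu_h))+o(h).
\end{equation}
If $e$ is inward for $\chi$, then \eqref{eq:inward} and Lemma~\ref{lem:conv} give
\begin{equation}\label{eq:inlim}
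h^{-1}E(\Delta_{he}(\chi u_h))\longrightarrow e\cdot M[\chi].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:m}\textup{(i)}]
The positive measures $h^{-1}|B^{1/2}\Delta_{he}u_h|^2dx$ have bounded mass. On a small ball, choose a basis of vectors $e$ that are inward for all $\chi$ supported there, and take vague limit points. By \eqref{eq:local} and \eqref{eq:inlim}, there is a vector measure $M$ on the ball with $M[\chi]=\int\chi^2dM$. This identity determines $M$, so the local measures agree on overlaps.

Away from $\partial D$ both $e$ and $-e$ are inward, so $M=0$ there. For each $e\in\mathbb Q^d$, the measure $e\cdot M$ is non-negative on $\{e\cdot\nu>0\}$. The polar decomposition of $M$ is therefore $M=\nu\,m_{f,f}$ with $m_{f,f}\ge0$. This measure is quadratic in $f$, and its mass is $O(\|f\|_\cB^2)$ by Lemma~\ref{lem:conv}. Polarise and extend by continuity.
\end{proof}

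Write $m=m_{f,f}$. Define measures on $\R^d\setminus\{0\}$ by
\[
\int\Phi\,d\cN_h=\frac1h\int\Phi(h\xi)\,b_h(\xi)|\hat u_h(\xi)|^2d\xi,\qquad
\int\Phi\,d\cN=\frac1{2\pi}\int_{\partial D}\int_\R\Phi(t\nu)\frac{dt}{t^2}\,dm .
\]

\begin{proposition}\label{prop:law}
For every elliptic $b$ we have $\int\Phi\,d\cN_h\to\int\Phi\,d\cN$ whenever $\Phi$ is bounded, Borel, $\cN$-almost everywhere continuous, and zero near the origin.
\end{proposition}

\begin{proof}
We first show that, for every $e\in\R^d$,
\begin{equation}\label{eq:abs}
h^{-1}E(\Delta_{he}u_h)\longrightarrow\int|e\cdot\nu|\,dm .
\end{equation}
Fix $\eps>0$. Take a partition so fine that on each $\partial D\cap\supp\chi_i$ one of the following holds: $e\cdot\nu>0$; or $e\cdot\nu<0$; or $|e\cdot\nu|<\eps$ and $\nu\cdot\nu^i>1/2$ for a fixed unit vector $\nu^i$. In the first two cases, \eqref{eq:inlim} for $\pm e$ shows that $h^{-1}E(\Delta_{he}(\chi_iu_h))\to\int\chi_i^2|e\cdot\nu|\,dm$. In the third case $e$ is the difference of the inward vectors $e+2\eps\nu^i$ and $2\eps\nu^i$. The triangle inequality and \eqref{eq:inlim} then bound the upper limit by $10\eps\int\chi_i^2dm$. Sum over $i$ using \eqref{eq:local}, and let $\eps\to0$.

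Since $\int_\R2(1-\cos ct)t^{-2}dt=2\pi|c|$, \eqref{eq:abs} says that $\int(1-\cos e\cdot\theta)\,d\cN_h\to\int(1-\cos e\cdot\theta)\,d\cN$. Proposition~\ref{prop:reg} gives $\cN_h(|\theta|>r)\lesssim1/r$ for all $r>0$. Hence $\min(1,|\theta|^2)\,d\cN_h$ is tight on $\R^d\setminus\{0\}$. Every vague limit point of $\cN_h$ is thus a symmetric L\'evy measure with the same exponent as $\cN$. It equals $\cN$ by uniqueness in the L\'evy--Khintchine formula.
\end{proof}

\section{Proof of the Green function expansion}\label{sec:main}

By polarisation it suffices to consider $f=g$. Once Theorem~\ref{thm:main}(i) is known, it is enough to prove (ii) and (iii) for $f\in H^\infty$, since the uniform bound then gives convergence on $\cB$, uniformly on compact sets.

\subsection{Elliptic symbols}

\begin{proposition}\label{prop:cont}
Let $b$ be elliptic with the same terms $\psi_\eta$ as $a$, and let $\cC=\{0\}$. Then
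\[
\la f,G_Bf\ra-\la f,Gf\ra-\sum_{\lambda\in\Lambda_<}h^\lambda Q_\lambda(f,f)=O(h_*\|f\|_\cB^2).
\]
If $D$ is $C^1$ and $f\in H^\infty$, the left side equals $h_*\int\ell_b(\nu)\,dm+o(h_*)$.
\end{proposition}

\begin{proof}
Let $\|f\|_\cB=1$. The symbols $b^t=(1-t)\psi+tb$, $0\le t\le1$, are uniformly elliptic; (A2) follows from Minkowski's inequality. Let $u_h$ be the solution for $b^t$. Since the forms are bounded and coercive on $V$, we may differentiate in $t$, and we find
\begin{equation}\label{eq:HF}
\la f,G_Bf\ra-\la f,Gf\ra=-\int_0^1\!\int\omega_h(\xi)\,d\xi\,dt,\qquad\omega_h=(b_h-\psi)|\hat u_h|^2 .
\end{equation}
We fix $t$. The bounds in Steps 1 and 2 are uniform in $t$.

\emph{Step 1: expansion of the solution.}
Put $u_{(0)}=Gf$ and $u_{(\lambda)}=-t\sum_{\eta\in\cR}G\Psi_\eta u_{(\lambda-\eta)}$ for $\lambda\in\Lambda_<$, where $u_{(\lambda)}=0$ for $\lambda\notin\Lambda\cup\{0\}$. By \eqref{eq:shift}, $|u_{(\lambda)}|_\lambda\lesssim1$. We claim that
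\begin{equation}\label{eq:neumann}
\Big|u_h-\sum_{\lambda<\beta}h^\lambda u_{(\lambda)}\Big|_\beta\lesssim h^\beta\qquad(0\le\beta<1).
\end{equation}
For $\beta=0$ this is Proposition~\ref{prop:reg}. For $\beta>0$ use the resolvent identity $u_h=u_{(0)}-tG(B-\Psi)u_h$ and the bound, valid for all $\xi$,
\begin{equation}\label{eq:symb}
\Big|b_h-\psi-\sum_{\eta<\beta}h^\eta\psi_\eta\Big|(\xi)\lesssim|\xi|^\alpha(h|\xi|)^\beta\qquad(0\le\beta\le\gamma).
\end{equation}
By \eqref{eq:shift}, the remainder in \eqref{eq:symb} contributes $O(h^\beta)$ in the norm $|\cdot|_\beta$. In each term $h^\eta G\Psi_\eta u_h$, insert \eqref{eq:neumann} for $\beta-\eta$ and apply \eqref{eq:shift} again. The claim follows by induction on $\lceil\beta/\eta_*\rceil$.

\emph{Step 2: low frequencies.}
For $\lambda\in\Lambda_\le$ put
\[
\omega_{(\lambda)}=\sum_{\eta\in\cR}\ \sum_{\lambda'+\lambda''=\lambda-\eta}\psi_\eta\,\hat u_{(\lambda')}\overline{\hat u_{(\lambda'')}} .
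\]
Only indices $\lambda',\lambda''\le1-\eta_*$ occur. Let $\cA=\{1/2\le|\theta|<1\}$. Expand the three factors of $\omega_h$, using \eqref{eq:symb} with $\beta=\gamma$ and \eqref{eq:neumann} with $\beta=\gamma-\eta_*$. Since $\Lambda\cap(1,\gamma]=\varnothing$, we obtain for $R\ge1$
\begin{equation}\label{eq:ann}
\int_{R\cA}|\omega_h|\lesssim\frac1R,\qquad\int_{R\cA}|\omega_{(\lambda)}|\lesssim R^{\lambda-1},\qquad
\int_{R\cA}\Big|\omega_h-\sum_{\Lambda_\le}h^\lambda\omega_{(\lambda)}\Big|\lesssim\frac{(hR)^\gamma}R\quad\text{if }hR\le1 .
\end{equation}
The bounds for $R=1$ also hold on the unit ball. Summing over dyadic annuli, separately below and above $1/h$, gives
\begin{equation}\label{eq:I}
I_h:=\int\omega_h-\sum_{\Lambda_<}h^\lambda\int\omega_{(\lambda)}=O(h_*).
\end{equation}
In $\int\omega_{(\lambda)}$, each word $(\eta_1,\dots,\eta_k)$ of \eqref{eq:Q} occurs $k$ times, with coefficient $(-t)^{k-1}$. Hence $-\int_0^1\!\int\omega_{(\lambda)}\,d\xi\,dt=Q_\lambda(f,f)$ for $\lambda\in\Lambda_<$. This proves the first assertion.

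\emph{Step 3: matching.}
Now let $D$ be $C^1$ and $f\in H^\infty$. The function $\Phi=(b-\psi)/b^t=\partial_t\log b^t$ is bounded, and $\Phi=\sum_{\Lambda_\le}\Phi_\lambda+O(|\theta|^\gamma)$ near $0$, with $\Phi_\lambda$ homogeneous of degree $\lambda$. We claim that
\begin{equation}\label{eq:match}
\lim_{R\to\infty}R^{1-\lambda}\int_{R\cA}\omega_{(\lambda)}=\int_\cA\Phi_\lambda\,d\cN\qquad(\lambda\in\Lambda_\le).
\end{equation}
The quantities on the left are bounded. Let $k_\lambda$ be their limits along a common subsequence. Take $h=\eps/R$ with $\eps\in(0,1)$ fixed. The measure $\cN$ does not charge spheres and is homogeneous of degree $-1$, so Proposition~\ref{prop:law} gives
\[
R\int_{R\cA}\omega_h=\eps\int_{\eps\cA}\Phi\,d\cN_h\longrightarrow\int_\cA\Phi(\eps\theta)\,d\cN(\theta).
\]
Comparing with \eqref{eq:ann}, we get $\sum_{\Lambda_\le}\eps^\lambda\big(k_\lambda-\int_\cA\Phi_\lambda d\cN\big)=O(\eps^\gamma)$. Since $\gamma>1$ and $\eps$ is arbitrary, every coefficient vanishes, which is \eqref{eq:match}.

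\emph{Step 4: conclusion.}
Suppose that $a$ is not resonant. By \eqref{eq:ann},
\[
I_h=\int_{|\xi|\ge\eps/h}\Big(\omega_h-\sum_{\Lambda_<}h^\lambda\omega_{(\lambda)}\Big)+O(h\eps^{\gamma-1}).
\]
By Proposition~\ref{prop:law}, and by \eqref{eq:match} summed over dyadic annuli, the integral equals $h\int_{|\theta|\ge\eps}(\Phi-\sum\Phi_\lambda)\,d\cN+o(h)$. Letting $\eps\to0$ gives $I_h/h\to\int(\Phi-\sum\Phi_\lambda)\,d\cN$.

If $a$ is resonant, then $I_h=h\int_{|\xi|<1/h}\omega_{(1)}+O(h)$. Since $\int_\cA\Phi_1d\cN=\pi^{-1}\log2\int\Phi_1(\nu)\,dm$, \eqref{eq:match} gives $I_h/h_*\to\pi^{-1}\int\Phi_1(\nu)\,dm$.

Finally, $\int_0^1\Phi\,dt=\log(b/\psi)$ and $\int_0^1\Phi_\lambda\,dt=L_\lambda$. In both cases the result follows from \eqref{eq:HF} by dominated convergence, which \eqref{eq:I} justifies.
\end{proof}

\subsection{The lattice averaged over its position}
Write $q(y)=\la f,G_hf\ra$ for the lattice $h(y+\Z^d)$, and $\bar q=\int_{[0,1]^d}q(y)\,dy$. On $L^2(\R^d)$ the operator $A_h$ acts separately on each of these lattices. Therefore
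\begin{equation}\label{eq:qbar}
\bar q=\sup\big\{2\la\Pi_hf,u\ra-\la A_hu,u\ra:\ u\in L^2(\R^d),\ u=0\text{ off }D\big\}.
\end{equation}
We place this problem between two elliptic ones.

Fix an integer $p>s$ and let
\[
K(\theta)=\prod_{l=1}^d\Big(\frac{\sin(\theta_l/2)}{\theta_l/2}\Big)^p .
\]
This is the characteristic function of a density supported in $\cC=[-p/2,p/2]^d$. For $L\ge2$ put
\[
b^+=\max(a,\psi/L),\qquad b^-=\min(a/K^2,L\psi),
\]
with $b^-=L\psi$ where $K=0$. The largest coordinate of $\theta$ gives $|K(\theta)|\lesssim(\operatorname{dist}(\theta,2\pi\Z^d)/|\theta|)^p$. Since $2p>\alpha$, the ratio $a/(K^2\psi)$ is bounded below, and tends to infinity at infinity and at the zeros of $K$. Thus $b^-=L\psi$ outside a compact subset of $\{K\ne0\}$. On a neighbourhood of $0$ independent of $L$, we have $b^+=a$ and $b^-=a/K^2$. It follows that $b^\pm$ are elliptic, with the same terms $\psi_\eta$ as $a$.

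Let $q^\pm$ and $u^\pm$ be the maximum and the maximiser of $\cJ$ for $b^\pm$ on $\overline D$. Let $q^-_\cC$ be the maximum for $b^-$ on $\overline D+h\cC$.

Since $a\le b^+$, \eqref{eq:qbar} is at least $q^+$ computed with the datum $\Pi_hf$. Conversely, given $u$ in \eqref{eq:qbar}, the function with Fourier transform $K(h\xi)\hat u(\xi)$ is supported in $\overline D+h\cC$, and $b^-K^2\le a$. Hence \eqref{eq:qbar} is at most $q^-_\cC$ computed with the datum whose transform is $\widehat{\Pi_hf}(\xi)/K(h\xi)$. Both modified data $\tilde f$ satisfy $\|P_j(\tilde f-f)\|\lesssim\min(1,h2^j)^2\|P_jf\|$. By Proposition~\ref{prop:reg}, replacing them by $f$ produces an error $r_h$ that is $O(h\|f\|_\cB^2)$, and $O(h^2)$ if $f\in H^\infty$. Thus
\begin{equation}\label{eq:sandwich}
q^+-r_h\le\bar q\le q^-_\cC+r_h .
\end{equation}

Choose a partition and vectors $z_i$ such that $z_i+\cC$ consists of inward vectors for $\chi_i$. The operator $T$ of Lemma~\ref{lem:move} then maps functions supported in $\overline D+h\cC$ to functions supported in $\overline D$. Hence $q^-_\cC\le q^-+Ch\|f\|_\cB^2$. Moreover,
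\[
|q^--q^+|=\Big|\int(b^+_h-b^-_h)\,\hat u^+\overline{\hat u^-}\Big|\lesssim\sum_j2^{-j}\min(1,h2^j)^2\|f\|_\cB^2\lesssim h\|f\|_\cB^2 .
\]
Consequently,
\begin{equation}\label{eq:crude}
|\bar q-q^+|\lesssim h\|f\|_\cB^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)} for $f\in H^\infty$]
In the resonant case, \eqref{eq:crude} and Proposition~\ref{prop:cont} suffice. Otherwise let $H_\cC(\nu)=\frac p2\sum_l|\nu_l|$ be the support function of $\cC$. Given $\eps>0$, we can choose a fine partition and vectors $z_i$ with $H_\cC(\nu)<z_i\cdot\nu<H_\cC(\nu)+\eps$ on $\partial D\cap\supp\chi_i$. Since $\eps$ is arbitrary, \eqref{eq:move} and \eqref{eq:M} give
\[
q^-_\cC\le q^-+h\int H_\cC(\nu)\,dm+o(h).
\]
By \eqref{eq:sandwich} and Proposition~\ref{prop:cont}, every limit point of the average of $W_h(f,f)$ lies between
\[
\int\ell_{b^+}(\nu)\,dm\qquad\text{and}\qquad\int\big(\ell_{b^-}(\nu)+H_\cC(\nu)\big)\,dm .
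\]
Let $L\to\infty$. By monotone convergence $\ell_{b^+}\uparrow\ell_a$, and by Lemma~\ref{lem:sinc}
\[
\ell_{b^-}(\nu)\downarrow\ell_a(\nu)+\frac1\pi\int_0^\infty\log K(t\nu)^2\,\frac{dt}{t^2}=\ell_a(\nu)-H_\cC(\nu).
\]
The change of symbol thus cancels the enlargement of the domain, and both bounds tend to $\int\ell_a(\nu)\,dm$.
\end{proof}

\subsection{A fixed lattice}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
Let $y,y'\in[0,1]^d$, put $e_h=y'-y$, and let $u_h$ be the solution on $h(y+\Z^d)$. Suppose that $z_i\in\Z^d$ and that $z_i+e_h$ stays in a compact set of inward vectors for $\chi_i$. Then $\tau_{he_h}Tu_h$ belongs to the space $V$ of the lattice $h(y'+\Z^d)$, so
\begin{equation}\label{eq:yy}
q(y')\ge\cJ(Tu_h)+2\la f,\Delta_{he_h}Tu_h\ra .
\end{equation}
In a Lipschitz domain, choose $z_i$ so that $z_i+[-1,1]^d$ is inward. Lemma~\ref{lem:move} and the bound $|Tu_h|_0\lesssim\|f\|_\cB$ give $|q(y')-q(y)|\lesssim h\|f\|_\cB^2$. With \eqref{eq:crude}, this yields
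\begin{equation}\label{eq:crude2}
|q(y)-q^+|\lesssim h\|f\|_\cB^2 .
\end{equation}
Proposition~\ref{prop:cont} now proves (i), and also (ii) under (H2).

Assume (H1) and $f\in H^\infty$. By (iii), it suffices to prove $q(y')\ge q(y)-o(h)$ along any sequence with $e_h\to e$. Fix $\eps>0$. The subgroup $\nu\cdot\Z^d$ of $\R$ is dense unless $\nu$ is rational. If $\nu$ is a multiple of a primitive vector $k\in\Z^d$, its spacing is $1/|k|$. So the boundary points where the spacing is at least $\eps$ form a closed $m$-null set. Let $O$ be an open neighbourhood of this set with $m(O)<\eps$.

At each point of that set there is $z\in\Z^d$ with $0<(z+e)\cdot\nu<2$. At every other boundary point there is $z\in\Z^d$ with $0<(z+e)\cdot\nu<\eps$. These conditions are open. Hence there are a partition and $z_i\in\Z^d$ such that each $z_i+e$ is inward for $\chi_i$ and
\[
\sum_i\chi_i^2\,(z_i+e)\cdot\nu\le\eps+2\cdot\mathbf 1_O\quad\text{on }\partial D.
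\]
The last term of \eqref{eq:yy} is $-2h\la f,e\cdot\nabla Gf\ra+o(h)$. Using both parts of \eqref{eq:move}, we obtain
\[
q(y')\ge q(y)-h\sum_i(z_i+e)\cdot M[\chi_i]-o(h)\ge q(y)-h\eps\big(m(\partial D)+2\big)-o(h),
\]
as required.

Under (H3), each lattice with $0<y<1$ has exactly $n$ sites in $D$. Therefore $q(y)$ is the value of $q(1/2)$ for the datum $\tau_{h(1/2-y)}f$. For $f\in H^\infty$ this is an affine function of $y$ up to $O(h^2)$. Hence $\bar q=q(1/2)+O(h^2)$, and (iii) applies.
\end{proof}

\section{Proofs for exit distributions, point values and eigenvalues}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Let $g_h$ be the initial density of the walk. Then $\|g_h-g\|_\cB$ is smaller than every power of $h$. By Dynkin's formula, $Z_h$ has lattice density $\varpi_h=g_h-A_hG_hg_h$, and the law of $Z$ is the distribution $\varpi=g-\Psi Gg$.

(i) Up to a negligible error, $\mathbb EF(Z_h)=\la g,F\ra-\la g,G_hA_hF\ra$. Also $A_hF=\Psi F+\sum h^\eta\Psi_\eta F+O(h^\gamma)$ in $\cB$. Theorem~\ref{thm:main} gives the claim, with
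\[
c_\lambda=-Q_\lambda(g,\Psi F)-\sum_{\eta\in\cR,\ \lambda-\eta\in\Lambda\cup\{0\}}Q_{\lambda-\eta}(g,\Psi_\eta F).
\]
Here we use that $h^\lambda=o(h_*)$ for every $\lambda\in\Lambda$ with $\lambda\ge1$.

(ii) Fix $\beta$ with $1-s<\beta<\eta_*$. Polarising \eqref{eq:crude2} gives $|G_hg-u^+|_1\lesssim h$, where $u^+$ is the solution for $b^+$ with datum $g$. Both functions are bounded in $|\cdot|_0$, so $|G_hg-u^+|_\beta\lesssim h^\beta$. With \eqref{eq:neumann} for $t=1$, this gives $|G_hg_h-Gg|_\beta\lesssim h^\beta$. Using (A1), we conclude that
\begin{equation}\label{eq:varpi}
\|P_j\varpi\|+\|P_j\varpi_h\|\lesssim2^{j(s-1/2)},\qquad\|P_j(\varpi_h-\varpi)\|\lesssim2^{j(s-1/2)}\min(1,h2^j)^\beta .
\end{equation}

Let $\Upsilon$ be uniform on $[-1/2,1/2]^d$ and independent of $Z_h$ and $Z$. Let $K_1$ be its characteristic function, and let $\bar\varpi_h$ be the density of $Z_h+h\Upsilon$. Then $\|\bar\varpi_h\|=\|\varpi_h\|$, and $\Pi_h\bar\varpi_h$ has Fourier transform $K_1(h\xi)\hat\varpi_h(\xi)$. Hence \eqref{eq:varpi} also holds for $\Pi_h\bar\varpi_h$, and
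\[
\|(1-\Pi_h)\bar\varpi_h\|^2=\int(1-K_1(h\xi)^2)|\hat\varpi_h|^2\lesssim h^{1-2s}.
\]
For a convex set $U$ of bounded diameter, $\|\Delta_z\mathbf 1_U\|^2\lesssim|z|$, so $\|P_j\mathbf 1_U\|\lesssim2^{-j/2}$. As $s<1$, the dyadic series for $\la\varpi,\mathbf 1_U\ra$ converges, and its sum is $\lim_{\eps\to0}\mathbb P(Z+\eps\Upsilon\in U)$. Furthermore,
\begin{equation}\label{eq:BE}
|\la\bar\varpi_h-\varpi,\mathbf 1_U\ra|\lesssim\sum_j2^{j(s-1)}\min(1,h2^j)^\beta+h^{1/2-s}h^{1/2}\lesssim h^{1-s}.
\end{equation}

Let $U^-\subset U\subset U^+$ be the inner and outer parallel sets at distance $h\sqrt d$, which are convex. Then $\mathbb P(Z_h\in U)$ lies between the two numbers $\la\bar\varpi_h,\mathbf 1_{U^\pm}\ra$, and $\mathbb P(Z\in U)$ lies between the two numbers $\la\varpi,\mathbf 1_{U^\pm}\ra$. By \eqref{eq:BE}, it remains to bound $\la\varpi,\mathbf 1_S\ra$ for $S=U^+\setminus U^-$. The set $S$ has volume $O(h)$, and volume $O(hr^{d-1})$ in any ball of radius $r$. If $\varphi_j$ is the uniform density on a ball of radius $2^{-j}$ centred at $0$, then
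\[
\|P_j\mathbf 1_S\|^2\lesssim\|\varphi_j*\mathbf 1_S\|_{L^1}\|\varphi_j*\mathbf 1_S\|_{L^\infty}\lesssim h^22^j.
\]
Hence $\la\varpi,\mathbf 1_S\ra\lesssim\sum_j2^{j(s-1)}\min(1,h2^j)\lesssim h^{1-s}$, which proves the upper bound.

If $D$ is an interval, the explicit exit density of \cite{BGR} is of order $d_D^{-s}$ just outside $D$. Within distance $2h$ of an endpoint there is an exterior open interval of length $h$ that contains no site. It has probability zero for $Z_h$ and at least $ch^{1-s}$ for $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We replace $\delta_x$ by a smooth datum. In this proof, sums run over $\lambda\in\Lambda_\le\cup\{0\}$. Let $\zeta,\varphi\in C_c^\infty(\R^d)$ be even and equal to $1$ near $0$, with $\zeta$ supported in the unit ball and $\varphi$ in a small ball. Let $\Gamma_h$ be the function on $h\Z^d$ obtained by applying the multiplier $(1-\zeta)/a_h$ to $\delta_0$.

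Split this multiplier by means of $\zeta(h\xi)$. The part $(1-\zeta(h\xi))/a_h$ is $h^\alpha$ times a smooth periodic function of $h\xi$. Its kernel is $h^{\alpha-d}c(x/h)$ with $c$ rapidly decreasing, so it is negligible away from $0$. By differentiability, the other part is
\[
\frac{(1-\zeta(\xi))\zeta(h\xi)}{a_h(\xi)}=\sum_\lambda h^\lambda(1-\zeta(\xi))k_\lambda(\xi)+h^\gamma r_h(\xi).
\]
Here $k_\lambda$ is smooth off $0$ and homogeneous of degree $\lambda-\alpha$, $k_0=1/\psi$, and the derivatives of order $k$ of $r_h$ are $O((1+|\xi|)^{\gamma-\alpha-k})$. The kernels of such symbols satisfy uniform Schwartz bounds away from $0$. Therefore $\Gamma_h=\sum h^\lambda\Gamma_{(\lambda)}+O(h^\gamma)$ in some negative Sobolev space, and after multiplication by $1-\varphi$ this holds in every $H^r$. It follows that
\[
f_h:=\delta_0-A_h(\varphi\Gamma_h)=(\delta_0-A_h\Gamma_h)+A_h\big((1-\varphi)\Gamma_h\big)=\sum_\lambda h^\lambda f_{(\lambda)}+O(h^\gamma)
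\]
in every $H^r$, with $f_{(\lambda)}\in H^\infty$.

If $x+\supp\varphi\subset D$, then $G_h\delta_x=\tau_x(\varphi\Gamma_h)+G_h\tau_xf_h$. In the same way, $G(x,\cdot)=\tau_x(\varphi\Gamma_{(0)})+G\tau_xf_{(0)}$, so $G\tau_xf_{(0)}$ agrees with $G(x,\cdot)$ near $\partial D$. If $x'-x\notin\supp\varphi$, using the lattice identity at $x$ and at $x'$ gives
\[
G_h(x,x')=\la\Gamma_h,\varphi\,\tau_{x-x'}f_h\ra+\la\tau_xf_h,G_h\tau_{x'}f_h\ra ,
\]
and the same formula with the leading terms represents $G(x,x')$. The first term has an expansion in the powers $h^\lambda$ with error $O(h^\gamma)$. Theorem~\ref{thm:main} applies to the second, uniformly, since the translates involved lie in a compact subset of $\cB$. This proves the expansion with $m_{x,x'}=m_{\tau_xf_{(0)},\tau_{x'}f_{(0)}}$.

Finally, the exit density from $x$ is $\delta_x-A_hG_h\delta_x=\tau_xf_h-A_hG_h\tau_xf_h$, and likewise in the continuum. The proof of Theorem~\ref{thm:exit} applies with $g_h=\tau_xf_h$ and $g=\tau_xf_{(0)}$. In part (i) the terms $f_{(\lambda)}$, $\lambda>0$, only change the constants $c_\lambda$. In part (ii) we needed only $\|g_h-g\|_\cB\lesssim h^\beta$.
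\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
The operators $G_h$ and $G$ are uniformly bounded from $H^{-s}$ to $H^s$. With Theorem~\ref{thm:main}(i) for bounded frequencies, this gives $G_h\to G$ in the operator norm of $L^2$. Hence $\mu_h\to\mu$, and normalised eigenfunctions $w_h$ can be chosen with $w_h\to w$ in $L^2$. By \eqref{eq:dyadic}, $G_h$ is uniformly bounded from $H^{-s+r}$ to $H^{s+r}$ for $0\le r<1/2$. Iterating $w_h=\mu_hG_hw_h$ bounds $w_h$ in $H^r$ for all $r<s+1/2$, so $w_h\to w$ in $\cB$ by interpolation. Now apply Theorem~\ref{thm:main} to the right side of
\[
(\mu_h^{-1}-\mu^{-1})\la w_h,w\ra=\la w,(G_h-G)w_h\ra . \qedhere
\]
\end{proof}

\appendix

\section{Evaluation of an integral and of the boundary measure}

\begin{lemma}\label{lem:sinc}
We have $\displaystyle\int_0^\infty\log\Big|\frac{\sin x}x\Big|\frac{dx}{x^2}=-\frac\pi2$.
\end{lemma}

\begin{proof}
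The Poisson integrals of $\log|1-e^{2ix}|$ and $\log|2x|$ at the point $it$ of the upper half-plane are $\log(1-e^{-2t})$ and $\log2t$. Hence
\[
\frac1\pi\int_\R\log\Big|\frac{\sin x}x\Big|\frac{dx}{x^2+t^2}=\frac1t\log\frac{1-e^{-2t}}{2t}.
\]
Let $t\downarrow0$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:m}\textup{(ii)}]
We use \cite[Theorem~1.2]{RS2}: for every non-degenerate symmetric stable operator, bounded $C^{1,1}$ domain and bounded $f$, the quotient $Gf/d_D^s$ is H\"older continuous on $\overline D$, with norm $O(\|f\|_{L^\infty})$. By polarisation, mollification and the continuity of $m_{f,g}$, we may assume $f=g\in H^\infty$. Put $u=Gf$, and let $u_\partial$ be the boundary value of $u/d_D^s$.

Write $\psi(\theta)=\int(1-\cos\theta\cdot z)\,\mathsf K(dz)$. For $x\notin\overline D$ we have $\Psi u(x)=-\int u(x+z)\,\mathsf K(dz)$ and $|u(x+z)|\lesssim|z|^s\mathbf 1_{|z|\ge d_D(x)}$. So $|\Psi u|\lesssim d_D^{-s}$ outside $\overline D$. By scaling and dominated convergence, for $x\in\partial D$,
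\begin{equation}\label{eq:ext}
\lim_{t\downarrow0}t^s\,\Psi u(x-t\nu)=-u_\partial(x)\int(z\cdot\nu-1)_+^s\,\mathsf K(dz)=-u_\partial(x)\psi(\nu)\frac{\Gamma(1+s)}{\Gamma(1-s)} .
\end{equation}
The last equality is a beta integral, since the image of $\mathsf K$ under $z\mapsto z\cdot\nu$ has density $\pi^{-1}\Gamma(1+\alpha)\sin(\pi s)\psi(\nu)|t|^{-1-\alpha}$ off $0$.

Let $\chi$ have small support, with $e\cdot\nu>0$ on $\partial D\cap\supp\chi$. Put $v=\chi u$ and $H=\chi(\Psi u-f)$. By \eqref{eq:basic} with $z=-he$, Lemma~\ref{lem:conv} and \eqref{eq:inlim},
\[
\la H,\Delta_{-he}v\ra=-h\,e\cdot M[\chi]+o(h).
\]
Fix $r$ with $\max(0,s-1/2)<r<1/2$. Then $H\in H^{-r}$, $v\in H^r$, and $H$ vanishes in $D$. For such $r$, the space $C_c^\infty(\R^d\setminus\partial D)$ is dense in $H^r$, and Hardy's inequality $\|d_D^{-r}w\|\lesssim\|w\|_r$ holds \cite[Chapter~3]{McL}. Since $d_D^{r-s}$ is locally square integrable, the pairing above is the integral of $H(x)v(x+he)$ over the complement of $\overline D$.

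Substitute $x=x_0-ht\nu(x_0)$ with $x_0\in\partial D$ and $0<t\le|e|$. By \eqref{eq:ext} and dominated convergence,
\[
e\cdot M[\chi]=\frac{\Gamma(1+s)}{\Gamma(1-s)}\int_{\partial D}\chi^2\psi(\nu)\,u_\partial^2\int_0^{e\cdot\nu}t^{-s}(e\cdot\nu-t)^s\,dt\,d\sigma .
\]
The inner integral equals $\Gamma(1-s)\Gamma(1+s)\,e\cdot\nu$. Comparison with \eqref{eq:M} gives \eqref{eq:mexp}.
\end{proof}

\section{Commutator estimates}

\begin{lemma}\label{lem:comm}
In both models of Section~\ref{sec:energy}, for $\chi\in C_c^\infty(\R^d)$ and $r\in\R$,
\[
\|\chi u\|_r+\|[B,\chi]u\|_{r-\alpha+\kappa}+\|[B^{1/2},\chi]u\|_{r-s+\kappa}\lesssim\|u\|_r .
\]
The constant depends on finitely many Schwartz seminorms of $\chi$. Multiplication by $\chi$ is also bounded for $\|\cdot\|_\cB$ and $|\cdot|_\beta$. If $u_h\to u$ in $H^r$, then $\chi u_h\to\chi u$ in $H^r$ and $[B,\chi]u_h\to[\Psi,\chi]u$ in $H^{r-\alpha+\kappa}$.
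\end{lemma}

\begin{proof}
Write $\chi(x)=\int c(\zeta)e^{i\zeta\cdot x}d\zeta$ with $c$ a Schwartz function, and put $b=a$ in the lattice model. Multiplication by $e^{i\zeta\cdot x}$ moves the frequency $\xi$ to $\xi'=\xi+\zeta$. On the lattice, $\xi'$ is reduced to $[-\pi/h,\pi/h]^d$, which may introduce a factor of modulus one. In both cases $\big||\xi'|-|\xi|\big|\le|\zeta|$, and (A2) gives $|b_h(\xi')^\rho-b_h(\xi)^\rho|\lesssim|\zeta|^\kappa$. By the mean value theorem,
\[
|b_h(\xi')^p-b_h(\xi)^p|\lesssim|\zeta|^\kappa(|\xi|+|\zeta|)^{\alpha p-\kappa},\qquad p\in\{1/2,1\}.
\]
The three bounds therefore hold for $e^{i\zeta\cdot x}$, with constants polynomial in $|\zeta|$. Integrate against $c$. The Besov bounds follow by interpolation.

For the last assertion, the uniform bounds allow us to assume that $u_h=u$ has compactly supported Fourier transform. For fixed $\zeta$ and small $h$ no reduction takes place, and $b_h\to\psi$ locally uniformly. Dominated convergence in $\zeta$ finishes the proof.
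\end{proof}

\end{document}
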